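\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotics for conformally invariant systems]{Emden--Fowler asymptotics for conformally invariant systems of real order without superharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that nonnegative singular solutions of the critical Gross--Pitaevskii system of order $2\sigma$ in a punctured ball converge at an algebraic rate to a periodic Emden--Fowler solution, provided only that their norm stays away from zero. For $\sigma=2$ this removes the superharmonicity and strong positivity hypotheses from a theorem of Andrade and do \'O. The result holds for every integer $\sigma$, for every real $\sigma\le2$, and for every real $\sigma<n/2$ in dimensions $n\le20$. For noninteger $\sigma>1$, even the periodicity of global scalar solutions appears to be new.
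\end{abstract}

\maketitle

\section{Description of the results}

This paper concerns maps $\U=(u_1,\dots,u_p)$ that solve the critical system
\begin{equation}\label{S}\tag{$\mathcal S$}
(-\Delta)^\sigma u_i=c(n,\sigma)|\U|^{q-1}u_i\quad\text{in}\quad B_1^*=B_1\setminus\{0\}\subset\R^n .
\end{equation}
Here $n\ge2$, $0<\sigma<n/2$, and
\[
\gamma=\frac{n-2\sigma}2,\qquad b=\frac{n+2\sigma}2,\qquad q=\frac b\gamma,\qquad f(\U)=|\U|^{q-1}\U .
\]
The positive constant can be changed by scaling $\U$. We fix it so that $I\phi=|x|^{-2\gamma}*\phi$ satisfies $(-\Delta)^\sigma I\phi=c(n,\sigma)\phi$.

A {\it nonnegative solution} is a map in $C(B_1^*,[0,\infty)^p)$ that solves \eqref{S} in the sense of distributions in $B_1^*$. If $\sigma\notin\mathbb N$, it is defined on $\R^n$ and $\int|\U|(1+|x|)^{-n-2\sigma}<\infty$, with no sign condition outside $B_1$. An {\it Emden--Fowler solution} is a solution of $u_*=I(u_*^q)$ in $\R^n\setminus\{0\}$ of the form $u_*(x)=|x|^{-\gamma}v_*(-\ln|x|)$, with $v_*$ positive and periodic, possibly constant. We assume that at least one of the following holds:
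\begin{equation}\label{A}\tag{A}
\sigma\in\mathbb N,\qquad \sigma\le2,\qquad n-2\sigma<4,\qquad n\le20 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{A}. Let $\U$ be a nonnegative solution to \eqref{S} with $\liminf_{x\to0}|\U(x)|>0$. Then either $\U$ extends smoothly across the origin, or there exist a unit vector $\Lambda\in[0,\infty)^p$, an Emden--Fowler solution $u_*$ and $\beta>0$ such that
\begin{equation}\label{asym}
\U(x)=\big(\Lambda+\mathcal O(|x|^\beta)\big)u_*(x)\quad\text{as}\quad x\to0 .
\end{equation}
In the second case, $\Lambda_i>0$ for every $i$ such that $\liminf_{x\to0}u_i(x)>0$.
\end{theorem}

The same method determines the form of the global solutions.

\begin{theorem}\label{global}
Assume \eqref{A}. Let $\U\in C(\R^n\setminus\{0\},[0,\infty)^p)$ solve $\U=If(\U)$ and be unbounded near the origin. Then $\U=\Lambda u_*$ for a unit vector $\Lambda$ and an Emden--Fowler solution $u_*$.
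\end{theorem}

For $\sigma=p=1$, these results are due to Caffarelli, Gidas and Spruck \cite{CGS} and to Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Second order systems were treated in \cite{CDS,GKS}. For scalar equations of other orders, a priori estimates and asymptotic symmetry were proved in \cite{CJSX,JX}. Building on the classification by Frank and K\"onig \cite{FK}, Andrade and do \'O \cite{AD} obtained the theorem that we improve (see also \cite{R} for $p=1$).

\begin{theoremletter}\label{thA}
Let $\sigma=2$, and let $\U$ solve \eqref{S} with $|\U|\to\infty$ at the origin. If $u_i>0$ and $-\Delta u_i>0$ for all $i$, then \eqref{asym} holds with all $\Lambda_i>0$.
\end{theoremletter}

Theorem~\ref{main} contains this statement, since a positive superharmonic function has a positive lower limit at the origin. The role of the sign condition in the scalar case was clarified recently by Wei, Yang and Yang \cite{WYY} and by Huang, Li and Pu \cite{HLP}. The latter proved the following.

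\begin{theoremletter}\label{thB}
Let $p=1$ and let $\sigma\ge2$ be an integer. A positive solution with a nonremovable singularity is superharmonic near it if and only if $\liminf_{x\to0}u>0$. For $\sigma=2$ and every $n\ge5$ there are positive solutions with $\liminf_{x\to0}u=0$ and $\limsup_{x\to0}u=\infty$.
\end{theoremletter}

\begin{remark}
The hypothesis on $|\U|$ in Theorem~\ref{main} therefore cannot be omitted. For systems it is strictly weaker than superharmonicity, so the case $\sigma=2$ is not a combination of Theorems~\ref{thA} and~\ref{thB}. To see this, let $\sigma=p=2$ and consider the ODE for radial solutions in the notation of Section~\ref{cyl}. The equilibrium $(v_c,0)$ has two stable eigenvalues. The slower one is $-z$, where $z^2=\gamma^2+(\gamma+2)^2$, and it belongs to the second component. An orbit of the stable manifold tangent to this direction gives a positive solution with $u_1\sim v_c|x|^{-\gamma}$ and $u_2\sim c|x|^{z-\gamma}\to0$. Its second component is not superharmonic.
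\end{remark}

The global scalar problem has also seen recent progress.

\begin{theoremletter}
Let $p=1$, and let $\sigma\in\mathbb N$ or $0<\sigma<1$. Every positive solution in $\R^n\setminus\{0\}$ with a nonremovable singularity is an Emden--Fowler solution. Up to dilation, these form a one-parameter family.
\end{theoremletter}

Integers $\sigma\ge3$ are due to K\"onig \cite{K}, who also proves nondegeneracy. For $\sigma=1/2$, the classification and the local asymptotics are due to Jin, Liao and Xiong \cite{JLX} and to Bogo \cite{Bo}. The extension to $0<\sigma<1$ is the subject of a follow-up paper announced in \cite{JLX}; see also \cite{ADDRW} for $\sigma$ close to $1$.

To our knowledge, Theorem~\ref{main} is new for fourth order systems, for systems with $\sigma<1$, and, already when $p=1$, for all $\sigma>1$ with $\sigma\ne2$. Theorem~\ref{global} is new, already when $p=1$, for noninteger $\sigma>1$. Our proofs do not use the lettered theorems.

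The proof rests on three propositions. Let $P$ be the radial part of $c(n,\sigma)^{-1}(-\Delta)^\sigma$ in cylindrical coordinates. Let $C_b^\infty$ be the space of functions on $\R$ that are bounded together with all their derivatives. The first proposition says that one linear condition determines an odd solution of a linearized equation, in a stable way.

\begin{proposition}\label{linear}
Assume \eqref{A}. There exist $J\in\mathbb N$ and a linear functional $\Pi$ on smooth odd functions, bounded for the norm $\|w\|_*=\sum_{j\le J}\sup e^{-|t|}|w^{(j)}(t)|$, with the following property. Let $Q$ be smooth and even, with
\[
A^{-1}\le Q\le A\quad\text{and}\quad|Q'|\le2\sigma Q .
\]
Let $w$ be an odd function in a bounded subset $\mathcal B$ of $C_b^\infty$. If $\Pi(w)=0$ and $|Pw-Qw|\le\eps e^{|t|}$, then
\[
|w^{(j)}(t)|\le C_j\,\eps^{\vartheta}e^{|t|}\quad\text{for all }j\ge0,
\]
where $\vartheta,C_j>0$ depend only on $n,\sigma,A,\mathcal B$ and, for $C_j$, on $j$.
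\end{proposition}

The second proposition holds for all $\sigma\in(0,n/2)$. Write $\V(t,\theta)=e^{-\gamma t}\U(e^{-t}\theta)$.

\begin{proposition}\label{estimates}
Let $\U$ be a nonnegative solution to \eqref{S} with $\liminf_{x\to0}|\U|>0$ that does not extend smoothly across the origin. Then $C^{-1}\le|\V|\le C$ for large $t$. After a rotation of $\R^p$, the components $v_i$ of $\V$ are positive for large $t$, and
\begin{equation}\label{grad}
|\nabla_\theta\ln v_i|\le C_1e^{-t},\qquad|\partial_t\ln v_i|\le\gamma+C_1e^{-t}.
\end{equation}
\end{proposition}

Call $\phi\in C_b^\infty$ {\it negligible} if $\phi=\mathcal O(e^{-\delta t})$ as $t\to\infty$ for some $\delta>0$. By interpolation, all its derivatives are then $\mathcal O(e^{-\delta't})$ for each $\delta'<\delta$.

\begin{proposition}\label{convergence}
Assume \eqref{A}. Let $v\in C_b^\infty$ satisfy $\inf v>0$ and $|v'|\le\gamma v$.

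\noindent{\rm(i)} If $Pv=v^q$, then $v$ is periodic.

\noindent{\rm(ii)} If $Pv-v^q$ is negligible, then $v-v_*$ is negligible for some positive periodic solution of $Pv_*=v_*^q$.
\end{proposition}

Several ingredients have earlier sources.
\begin{itemize}
\item Periodicity is obtained by composing reflections, as in \cite{FK,Bo,K}. Bogo \cite{Bo} bases this on uniqueness in the odd class. We show that approximate reflections also yield the convergence rate, which replaces the Jacobi field analysis of \cite{KMPS,AD}.
\item The condition $|Q'|\le2\sigma Q$ is exploited for $\sigma=1/2$ in \cite{JLX,Bo}. Our Lemma~\ref{coercive} is a Fourier counterpart of the monotonicity formula of Frank, Lenzmann and Silvestre \cite{FLS}, in the style of the frequency criteria of Popov \cite{P} and Smith \cite{Sm}.
\item For integer orders we use the positivity of exterior powers of cyclic systems \cite{MS,MN}, and the principle that domination implies expansion for symplectic maps \cite{BV}.
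\item The integral form of the moving spheres method comes from \cite{L,JX}. The use of a Pohozaev identity in neck regions goes back to Schoen; compare \cite{KMPS}.
\end{itemize}

Section~2 fixes notation. Sections~3 and~4 prove Propositions~\ref{linear} and~\ref{estimates}. Section~5 proves Proposition~\ref{convergence} and the theorems. Section~6 states what remains open.

\section{Preliminaries}

Inequalities between vectors are understood componentwise, and $\one=(1,\dots,1)$. We use the interior Schauder estimates for Riesz potentials without further comment. By bootstrapping, they show that continuous solutions of the integral equations below are smooth wherever $\U\ne0$.

\subsection{Kelvin transform}
For a ball $B=B_\mu(x)$, put
\[
y^B=x+\frac{\mu^2(y-x)}{|y-x|^2},\qquad\phi^B(y)=\Big(\frac\mu{|y-x|}\Big)^{2\gamma}\phi(y^B),\qquad\omega_B(y)=1-\Big(\frac\mu{|y-x|}\Big)^{2\gamma}.
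\]
If $F=f(\U)$ in $B$, a change of variables (see \cite{L}) gives, for $y\notin B$,
\begin{equation}\label{kelvin}
IF(y)-(IF)^B(y)=\int_{\R^n\setminus B}E_B(y,z)\big[F-f(\U^B)\big](z)\,dz,
\end{equation}
where
\[
E_B(y,z)=|y-z|^{-2\gamma}-\Big(|y-z|^2+\mu^{-2}(|y-x|^2-\mu^2)(|z-x|^2-\mu^2)\Big)^{-\gamma}\ge0 .
\]
Given an open set $D$, we call a ball with $\bar B\subset D$ {\it good} if $\U^B\le\U$ in $D\setminus B$.

\begin{lemma}\label{good}
Suppose that $u_i\in C^1(D)$ and $u_i\ge c(1+|y|)^{-2\gamma}$ for all $i$.

\noindent{\rm(a)} If $B_\mu(x)$ is good, then $\partial_\nu\ln u_i\ge-\gamma/\mu$ on its boundary, where $\nu$ is the outer normal.

\noindent{\rm(b)} Small balls are good, locally uniformly in the center.

\noindent{\rm(c)} Goodness is a closed condition on $\mu$. If $u_i-u_i^B\ge c\,\omega_B|y-x|^{-2\gamma}$ in $D\setminus B$ for all $i$, then concentric balls of nearby radius are good.
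\end{lemma}

\begin{proof}
With $\phi(r)=r^\gamma u_i(x+r\nu)$, goodness reads $\phi(\mu^2/r)\le\phi(r)$ for $r\ge\mu$. This is a closed condition and forces $\phi'(\mu)\ge0$, which is (a). For (b), we have $\phi'>0$ on some $(0,r_0]$, while $u_i^B\le C\mu^{2\gamma}|y-x|^{-2\gamma}\le u_i$ for $|y-x|\ge r_0$ and small $\mu$. In (c), $\phi'(\mu)>0$ uniformly in $\nu$, which takes care of $r$ near $\mu$. Elsewhere $|y-x|^{2\gamma}(u_i-u_i^B)$ has a positive lower bound, and $|y-x|^{2\gamma}u_i^B=\mu^{2\gamma}u_i(y^B)$ is continuous in $\mu$, uniformly in $y$.
\end{proof}

\subsection{Cylindrical transformation}\label{cyl}
With $t=-\ln|x|$, we have $I(|x|^{-b}\phi(t))=|x|^{-\gamma}(K*\phi)(t)$, where
\[
K(t)=\int_{\mathbb S^{n-1}}(2\cosh t-2\theta_1)^{-\gamma}\,d\theta .
\]
This kernel is positive, even, integrable, decreasing in $|t|$, and $\mathcal O(e^{-\gamma|t|})$ at infinity. The classical formula for the Riesz potential of a power gives $\int K(t)e^{zt}dt=1/\Theta(z)$ for $|\Re z|<\gamma$, where, for some $c>0$,
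\[
\Theta(z)=c\,\frac{\Gamma(\frac{b+z}2)\Gamma(\frac{b-z}2)}{\Gamma(\frac{\gamma+z}2)\Gamma(\frac{\gamma-z}2)}=\Theta(0)\prod_{j\ge0}\frac{1-z^2/(\gamma+2j)^2}{1-z^2/(b+2j)^2}.
\]
The function $\Theta$ is holomorphic for $|\Re z|<b$, and $\Theta(i\xi)$ is strictly increasing in $|\xi|$. By Stirling's formula, $\Theta(z)\sim c'|\Im z|^{2\sigma}$ at infinity in this strip.

Hence $\Theta(z)/(b^2-z^2)^n$ is the two-sided Laplace transform of an even kernel $K_1$ that is $\mathcal O(e^{-b'|t|})$ for all $b'<b$. We define $P\phi=K_1*(b^2-\partial_t^2)^n\phi$. This operator has symbol $\Theta$ and is the inverse of $K*$ on $C_b^\infty$. The only positive constant solution of $Pv=v^q$ is $v_c=\Theta(0)^{1/(q-1)}$.

\subsection{Pohozaev identities}

\begin{lemma}\label{poh}
Let $\Omega$ be a ball or an annulus centered at $x_0$, and let $\U$ be smooth and nonvanishing near $\bar\Omega$. Put $H=\U-I(f(\U)1_\Omega)$ and $Z=\gamma+(x-x_0)\cdot\nabla$. Then
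\[
\int_\Omega f(\U)\wedge H=0,\qquad\int_\Omega f(\U)\cdot ZH=\frac1{q+1}\int_{\partial\Omega}(x-x_0)\cdot\nu\,|\U|^{q+1}.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $G=f(\U)1_\Omega$. The first identity follows from $f(\U)\wedge\U=0$ and the symmetry of $I$. Since $G$ is bounded and of bounded variation, $IG\in W^{1,1}_{\rm loc}$, and $s\mapsto s^\gamma\int G(x)\cdot IG(sx)\,dx$ is differentiable. This function is invariant under $s\mapsto1/s$, so $\int G\cdot ZIG=0$. Finally, $(q+1)f(\U)\cdot Z\U=\operatorname{div}(x|\U|^{q+1})$, because $(q+1)\gamma=n$.
\end{proof}

\section{Linear analysis}

We prove Proposition~\ref{linear} in two cases. In {\it Case I}, one of the last three conditions in \eqref{A} holds. In {\it Case II}, none of them holds, so $\sigma\ge3$ is an integer. In both cases it suffices to prove
\begin{equation}\label{goal}
\|w\|_{L^2(t-1,t+1)}\le C\eps^{\vartheta_0}e^{C_0|t|}
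\end{equation}
with $\vartheta_0>0$ and $C_0\ge1$. Indeed, interpolation in $\mathcal B$ gives $|w^{(j)}(t)|\le C_j\|w\|_{L^2(t-1,t+1)}^{1/(2C_0)}$.

\subsection{An inequality for the symbol}

\begin{lemma}\label{symbol}
In Case I there exist $c_0>0$ and $\lambda\in[1,n/2]\cap(\gamma,\gamma+1]$ such that $(\lambda-\sigma)/(2\lambda)\notin\mathbb Z$ and
\begin{equation}\label{freq}
-\Re\big[(\sigma+i\xi)\,\Theta(\lambda-i\xi)\big]\ge c_0\quad\text{for all }\xi\in\R .
\end{equation}
\end{lemma}

\begin{proof}
If $n=2$, take $\lambda=1$. Otherwise take $\lambda$ slightly larger than $\max\{\gamma,1\}$, avoiding the excluded values. The left side of \eqref{freq} is even in $\xi$. It is positive at $\xi=0$, because $\Gamma(\frac{\gamma-\lambda}2)<0$. For $\xi>0$, put
\[
\alpha(s)=\arg(s+i\xi)\in(0,\pi),\qquad G(s)=\Im\log\Gamma\Big(\frac{s+i\xi}2\Big).
\]
Then $\alpha$ is decreasing, $G(s+2)-G(s)=\alpha(s)$, and $G'(s)=\sum_{j\ge0}\xi/((s+2j)^2+\xi^2)$. Thus $G$ is increasing on $\R$ and concave on $[0,\infty)$. An argument of the bracket in \eqref{freq} is
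\[
\Sigma=\alpha(\sigma)+\big[G(b-\lambda)-G(\gamma-\lambda)\big]-\big[G(b+\lambda)-G(\gamma+\lambda)\big].
\]

\noindent{\bf Claim 1:} $\Sigma\ge\alpha(\gamma-\lambda)=\frac\pi2+\arctan\frac{\lambda-\gamma}\xi$.

Since $\lambda\ge1$, concavity bounds the last bracket by $G(b-\lambda+2)-G(\gamma-\lambda+2)$. Hence $\Sigma\ge\alpha(\sigma)+\alpha(\gamma-\lambda)-\alpha(b-\lambda)$, and $b-\lambda\ge\sigma$.

\noindent{\bf Claim 2:} $\Sigma<3\pi/2$.

If $\sigma\le2$ or $\gamma<2$, then $\min\{\sigma,\lambda\}\le2$. Monotonicity of $G$ gives
\[
\Sigma-\alpha(\sigma)<G(\gamma-\lambda+2\min\{\sigma,\lambda\})-G(\gamma-\lambda)\le\alpha(\gamma-\lambda)+\alpha(\gamma-\lambda+2)\le\alpha(-1)+\alpha(1)=\pi .
\]
It remains to treat $\sigma>2$, $\gamma\ge2$, $n\le20$. Write
\[
\Sigma_1:=\Sigma-\alpha(\gamma-\lambda)=\alpha(\sigma)+G(b-\lambda)+G(\gamma+\lambda)-G(\gamma-\lambda+2)-G(b+\lambda).
\]
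By concavity, $G(2\sigma)+G(2\gamma)-G(n)\le2G(n/2)-G(n)\le2G(10)-G(20)$. So at $\lambda=\gamma$,
\[
\Sigma_1\le\big[\alpha(2)-\alpha(10)\big]+\sum_{j=1}^4\big[\alpha(2j)-\alpha(2j+10)\big].
\]
For $0<s<s'$, the maximum over $\xi$ of $\alpha(s)-\alpha(s')$ is $\arcsin\frac{s'-s}{s'+s}$. The five brackets are therefore at most the arcsines of $\frac23,\frac57,\frac59,\frac5{11},\frac5{13}$. These are smaller than $0.73$, $0.80$, $0.59$, $0.48$, $0.40$, whose sum is $3$.

Since $G'\le C\min\{1,\xi\}$ on $[1,\infty)$, we obtain $\Sigma_1\le\min\{C\xi,\,3+C(\lambda-\gamma)\}$ for our $\lambda$. If $C\xi\le\pi/2$, the claim follows from $\alpha<\pi$. Otherwise $\Sigma\le\frac\pi2+3+C'(\lambda-\gamma)$, which is less than $\frac{3\pi}2$ when $\lambda-\gamma$ is small.

By the two claims, the left side of \eqref{freq} is positive. As $\xi\to\infty$, Stirling's formula gives $\Sigma\to\pi/2$, and Claim~1 then bounds that side from below by $c\,\xi^{2\sigma}$.
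\end{proof}

Fix this $\lambda$, and put $a=\lambda-\sigma$ and $\mathcal Ty=e^{2\lambda t}(y'+ay)$.

\begin{lemma}\label{coercive}
In Case I, let $Q$ be bounded with $|Q'|\le2\sigma Q$. If $y\in C_b^\infty$ and $e^{\lambda t}y$ is a Schwartz function, then
\[
\int(Py-Qy)\,\mathcal Ty\ge c_0\int e^{2\lambda t}y^2 .
\]
\end{lemma}

\begin{proof}
Let $Y=e^{\lambda t}y$, so that $\mathcal Ty=e^{\lambda t}(Y'-\sigma Y)$. The Fourier transform of $e^{\lambda t}Py$ is $\Theta(\lambda-i\xi)\widehat Y(\xi)$. Plancherel's theorem and \eqref{freq} give $\int Py\,\mathcal Ty\ge c_0\int Y^2$. Moreover, $-\int Qy\,\mathcal Ty=\frac12\int(Q'+2\sigma Q)Y^2\ge0$.
\end{proof}

\subsection{Uniqueness in the odd class}
Lemma~\ref{coercive} applies only to functions that decay quickly as $t\to\infty$. We split $w$ into such a function and its reflection, in a way that produces no cross term.

\begin{proof}[Proof of Proposition~\ref{linear} in Case I]
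We look for $y=(w+\zeta)/2$, with $\zeta$ even, such that $\mathcal Ty$ is odd. With $S=\sinh2\lambda t$ and $R=\cosh2\lambda t$, the condition is
\begin{equation}\label{sing}
S\zeta'+aR\zeta=-Rw'-aSw .
\end{equation}
In the variable $x=S(t)$, this reads $x\zeta_x+\nu\zeta=g(x)$, where $g$ is smooth and even and $\nu=a/(2\lambda)\notin\mathbb Z$. Let $\sum_{j<j_0}g_jx^j$ be the Taylor polynomial of $g$, with $j_0+\nu>0$, and let $\tilde g$ be the remainder. Then
\[
\zeta=\sum_{j<j_0}\frac{g_jx^j}{j+\nu}+\int_0^1s^{\nu-1}\tilde g(sx)\,ds
\]
is a smooth even solution. It depends linearly on $w$, and $\|y\|_{C^1[-1,1]}\le C\|w\|_*$ if $J$ is large. For $t>0$, equation \eqref{sing} gives
\[
(S^\nu y)'=\tfrac12S^{\nu-1}e^{-2\lambda t}(aw-w').
\]
For $t\ge1$, the right side is bounded by $Ce^{(a-4\lambda+1)t}\|w\|_*$, which is integrable. Hence
\[
\Pi(w):=\lim_{t\to\infty}S^\nu y
\]
is a bounded functional.

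Let $w\in\mathcal B$ and $\Pi(w)=0$. Integrating from $+\infty$ shows that $y$ and its derivatives are $\mathcal O(e^{-4\lambda t})$ for $t\ge1$. Since $y(t)-y(-t)=w(t)$, we have $y\in C_b^\infty$, and $e^{\lambda t}y$ is a Schwartz function. Since $\mathcal Ty$ is odd, $|\mathcal Ty|\le Ce^{-2\lambda|t|}$. As $P-Q$ commutes with reflection, Lemma~\ref{coercive} yields
\[
C\eps\ge\int(Pw-Qw)\,\mathcal Ty=2\int(Py-Qy)\,\mathcal Ty\ge2c_0\int e^{2\lambda t}y^2\ge\frac{c_0}2\int e^{-2\lambda|t|}w^2 .
\]
This implies \eqref{goal}.
\end{proof}

\subsection{Integer orders}
We use the following consequence of Birkhoff's contraction theorem \cite{Bi}. Let $M$ be a product of $N$ square matrices with entries in a fixed interval $[c,C]\subset(0,\infty)$. Then all entries of $M$ are comparable to $\|M\|$, and its $2\times2$ minors are $\mathcal O(e^{-\delta N}\|M\|^2)$. The constants and $\delta>0$ depend only on $c$, $C$ and the size of the matrices.

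\begin{proof}[Proof of Proposition~\ref{linear} in Case II]
Write $\sigma=k$ and take $\Pi(w)=w'(0)$. Here $P$ is a positive multiple of $\prod_{j<k}((\gamma+2j)^2-\partial_t^2)$. Put $x_0=w$ and $x_{j+1}=x_j'-\nu_jx_j$, where $\nu_{2j}=-\nu_{2j+1}=\gamma+2j$. The equation $Pw=Qw$ becomes the system
\[
x_j'=\nu_jx_j+x_{j+1}\quad(j<2k-1),\qquad x_{2k-1}'=\nu_{2k-1}x_{2k-1}+(-1)^kcQx_0
\]
for $X=(x_0,\dots,x_{2k-1})$, with $c>0$. Let $\Phi(t)$ be its fundamental matrix with $\Phi(0)=\mathrm{Id}$, and let $s_1\ge\dots\ge s_{2k}$ be the singular values of $\Phi(t)$. If $w$ is odd and $w'(0)=0$, then $X(0)$ lies in the $(k-1)$-dimensional space $\mathcal E=\operatorname{span}\{e_3,e_5,\dots,e_{2k-1}\}$.

\noindent{\bf Claim:} $|\Phi(t)X_0|\ge ce^{\delta t}|X_0|$ for $X_0\in\mathcal E$ and $t\ge1$.

Consider the induced system on $\bigwedge^{k-1}\R^{2k}$ in the standard basis. An off-diagonal coefficient corresponds to moving one index from $j$ to a vacant position $j-1$ modulo $2k$. It equals $1$, except for the move $0\to2k-1$, where it equals $(-1)^{k-2}(-1)^kcQ=cQ$. These moves lead from any set of $k-1$ indices to any other. So the propagators over time intervals of length between $1$ and $2$ have entries in a fixed compact subset of $(0,\infty)$.

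The two largest singular values of $M=\bigwedge^{k-1}\Phi(t)$ are $s_1\cdots s_{k-1}$ and $s_1\cdots s_{k-2}s_k$. Birkhoff's theorem gives $s_{k-1}\ge ce^{\delta t}s_k$. Completing a unit vector $X_0\in\mathcal E$ to an orthonormal basis of $\mathcal E$, we also get
\[
c\,s_1\cdots s_{k-1}\le|M(e_3\wedge\dots\wedge e_{2k-1})|\le s_1\cdots s_{k-2}\,|\Phi(t)X_0| .
\]
Finally, $P-Q$ is formally self-adjoint, so Lagrange's identity gives $\Phi^{\top}\Omega\Phi=\Omega$ for an invertible matrix $\Omega$ independent of $Q$ and $t$. Thus $1/s_{k+1}\le Cs_k$, and hence $s_k\ge c$. This proves the claim.

For the given $w$, the vector $X(t)$ is bounded, and $|X(t)-\Phi(t)X(0)|\le C\eps e^{C_0|t|}$ by Duhamel's formula. We may assume that $\eps>0$ is small. The claim at $t=C_0^{-1}\ln(1/\eps)$ gives $|X(0)|\le C\eps^{\delta/C_0}$, and \eqref{goal} follows.
\end{proof}

\section{Qualitative properties and a priori estimates}

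In this section $\sigma\in(0,n/2)$ is arbitrary. The main difficulty is that some components may tend to zero, which prevents the moving spheres method from starting. We first prove a rough bound by a blow-up argument. It allows us to rotate $\R^p$ so that no such component remains.

\subsection{Integral representation}

\begin{lemma}\label{rep}
Let $\U$ be a nonnegative solution to \eqref{S}. For $r<1$, we have $f(\U)\in L^1(B_r)$, and $h^r=\U-I(f(\U)1_{B_r})$ is smooth in $B_r$. As $r\downarrow0$, the numbers $h_i^r(0)$ and $|B_r|^{-1}\int_{B_r}u_i$ have a common limit $\ell_i\in[0,\infty]$.
\end{lemma}

\begin{proof}
We first find $s>2\sigma$ such that, for small $r$,
\begin{equation}\label{mass}
\int_{B_r}|\U|\le Cr^s,\qquad\int_{B_r}|\U|^q\le Cr^{s-2\sigma}.
\end{equation}
Test the sum of the equations with $\varphi(x/r)$, where $0\le\varphi\in C_c^\infty(\R^n\setminus\{0\})$ equals $1$ on $B_1\setminus B_{1/2}$. Write $A_r=B_r\setminus B_{r/2}$.

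If $\sigma\in\mathbb N$, let $\varphi$ be a high power of a cutoff, so that $|\Delta^\sigma\varphi|\le C\varphi^{1/q}$. H\"older's inequality gives $\int_{A_r}|\U|^q\le Cr^\gamma$, and summation gives \eqref{mass} with $s=b$.

If $\sigma\notin\mathbb N$, use $|(-\Delta)^\sigma\varphi|\le C(1+|x|)^{-n-2\sigma}$. The first bound in \eqref{mass}, for some $s\in[0,n+2\sigma)$, implies $\int_{A_r}|\U|^q\le Cr^{s-2\sigma}$. H\"older's inequality then improves $s$ to $2\sigma+s/q$. Starting from $s=0$, two iterations give $s>2\sigma$.

By \eqref{mass}, cutting off a test function in $B_r$ produces errors $\mathcal O(r^{s-2\sigma})$. So \eqref{S} holds across the origin. Hence $(-\Delta)^\sigma h^r=0$ in $B_r$, and $h^r$ is smooth there by Weyl's lemma.

For $r<1/2$ we have $h^r(0)=h^{1/2}(0)+\int_{B_{1/2}\setminus B_r}|y|^{-2\gamma}f(\U)$. The mean of $|x-y|^{-2\gamma}$ over $x\in B_r$ is at most $C|y|^{-2\gamma}$ and tends to $|y|^{-2\gamma}$. The last assertion follows by dominated convergence, or by Fatou's lemma when the limit is infinite.
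\end{proof}

Assume now that $\liminf_{x\to0}|\U|>0$, so that some $\ell_i$ is positive. Choose $r$ such that $\one\cdot h^r(0)>0$, and $h_i^r(0)>0$ whenever $\ell_i>0$. These functions have a positive lower bound on a smaller ball $B_{r'}$, where $h^{r'}$ is bounded and $h^{r'}\ge h^r$. After a dilation we may therefore assume that, for some $\kappa>0$,
\begin{equation}\label{norm}
\begin{gathered}
\U=IF+h\ \text{ in }B_2^*,\qquad F=f(\U)1_{B_2},\qquad h\in C^\infty(B_2)\cap L^\infty(B_2),\\
\one\cdot h\ge\kappa,\qquad h_i\ge\kappa\ \text{ whenever }\ell_i>0 .
\end{gathered}
\end{equation}
Constants below may depend on $h$. Put $u=\one\cdot\U$, which is comparable to $|\U|$, and $g=\one\cdot F$. Define
\[
m_x(\rho)=\int_{B_\rho(x)}g,\qquad e_x(\rho)=\one\cdot h(x)+\int_{|y-x|>\rho}\frac{g(y)\,dy}{|y-x|^{2\gamma}},\qquad N_x(\rho)=\rho^{-2\gamma}m_x(\rho)+e_x(\rho).
\]
The kernel in $N_x(\rho)$ is $\max\{\rho,|y-x|\}^{-2\gamma}$. So $N_x(\rho)$ changes by a bounded factor if $\rho$ does, or if $x$ moves by $\mathcal O(\rho)$. Moreover,
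\begin{equation}\label{N}
u\ge cN_x(\rho)\ \text{ on }\bar B_\rho(x),\qquad\big(\rho^{2\gamma}N_x\big)'=2\gamma\rho^{2\gamma-1}e_x .
\end{equation}

\subsection{The Harnack inequality and a balancing estimate}

\begin{lemma}\label{harnack}
Let $\bar B_\rho(x)\subset B_{1/4}^*$.

\noindent{\rm(i)} If $|\U|\le C_0\rho^{-\gamma}$ in $B_\rho(x)$, then $u(x)\le CN_x(\rho)$, with $C$ depending on $C_0$.

\noindent{\rm(ii)} There is $\eps_*>0$ such that $\int_{B_\rho(x)}|\U|^{q+1}\le\eps_*$ implies $|\U(x)|\le(2/\rho)^\gamma$.
\end{lemma}

\begin{proof}
Let $d(y)=\rho-|y-x|$. For (i), split the integral in \eqref{norm} at $B_{\eps d(y)}(y)$ to get
\[
u(y)\le C\eps^{2\sigma}\sup_{B_{\eps d(y)}(y)}u+C\Big(\frac\rho{\eps d(y)}\Big)^{2\gamma}N_x(\rho).
\]
Multiply by $d(y)^{2\gamma}$, take the supremum over $B_\rho(x)$, and absorb the first term by fixing $\eps$ small.

If the conclusion of (ii) fails, let $y$ maximize $d^\gamma|\U|$ and put $s=|\U(y)|^{-1/\gamma}$. Then $s<d(y)/2$, and $|\U|\le(2/s)^\gamma$ in $B_s(y)$. By (i) and \eqref{N}, $|\U|\ge cs^{-\gamma}$ there. So the integral is at least a fixed positive constant.
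\end{proof}

\begin{lemma}\label{balance}
There is $\eta\in(0,1/2)$ with the following property. Let $|x_0|,\rho<1/40$, and suppose that $|\U|\le C_0\rho^{-\gamma}$ for $\eta\rho/2\le|x-x_0|\le4\rho$. Assume one of the following:

\noindent{\rm(a)} $4\rho<|x_0|$;

\noindent{\rm(b)} $x_0=0$, $|x|^\gamma|\U|$ is bounded, and $\liminf_{r\to0}r^\gamma N_0(r)=0$.

\noindent Then $m_{x_0}(\rho)\,e_{x_0}(\rho)\le C\rho^nN_{x_0}(\rho)^{q+1}$, with $C$ depending on $C_0$.
\end{lemma}

\begin{proof}
All balls are centered at $x_0$, and we write $m,e,N$ for the values at $\rho$. By Lemma~\ref{harnack}(i) and \eqref{N}, we have $u\le CN\le C'\rho^{-\gamma}$ on $B_{2\rho}\setminus B_{\eta\rho}$. Let $H=h+I(F1_{\R^n\setminus B_\rho})$. Then
\[
|H|+\rho|\nabla H|\le C_2e\ \text{ in }B_{\rho/2},\qquad\int_{B_\rho}\big(|H|+\rho|\nabla H|\big)\le C\rho^nN,
\]
where $C_2$ does not depend on $\eta$ or $C_0$. The second bound uses $|F|\le C\rho^{-2\sigma}N$ on $B_{2\rho}\setminus B_\rho$, and $\int_{B_\rho}\int_{B_{2\rho}\setminus B_\rho}|x-y|^{-2\gamma-1}=C\rho^{n+2\sigma-1}$.

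In case (a), Lemma~\ref{poh} applies to $\Omega=B_\rho$. In case (b), apply it to $B_\rho\setminus B_r$. This adds an inner boundary term, and adds $I(F1_{B_r})$ to $H$. The additional terms are at most $Cr^nN_0(r)^{q+1}$ on $r\le|x|\le2r$, by the same estimates at scale $r$. On $|x|\ge2r$ they are at most $Cm_0(r)e_0(r)\le C(r^\gamma N_0(r))^2$. Both bounds tend to zero along a sequence, so the identities again hold for $\Omega=B_\rho$.

In these identities, replace $H$ by the constant $H(x_0)$. With $\mathcal M=\int_{B_\rho}F$, we obtain
\[
|\mathcal M\wedge H(x_0)|+|\mathcal M\cdot H(x_0)|\le C_3\eta\,me+C\rho^nN^{q+1}.
\]
The first error comes from $B_{\eta\rho}$, and $C_3$ does not depend on $\eta$ or $C_0$. The second comes from the remaining shell and the boundary. The left side is at least $|\mathcal M||H(x_0)|\ge me/p$, so it suffices to fix $\eta<1/(2pC_3)$.
\end{proof}

\subsection{Blow-up analysis and a rotation of the components}
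The next lemma is a standard application of moving spheres; compare \cite{L}.

\begin{lemma}\label{entire}
Let $\U\not\equiv0$ be a nonnegative continuous solution of $\U=If(\U)$ in $D$.

\noindent{\rm(i)} If $D=\R^n$, then $|\U(y)|\le C(1+|y|)^{-2\gamma}$.

\noindent{\rm(ii)} If $D=\R^n\setminus\{0\}$ and $\U$ is unbounded near $0$, then $\U$ is radial and $|v_i'|\le\gamma v_i$.
\end{lemma}

\begin{proof}
Discard the components that vanish identically. The others satisfy the hypotheses of Lemma~\ref{good}. Let $B$ be good, with $\U^B\not\equiv\U$. Then $|\U|>|\U^B|$ on an open set outside $\bar B$, so every component of $f(\U)-f(\U^B)$ is positive there. For $z$ in a compact subset of that set, $E_B(y,z)\ge c\,\omega_B(y)|y-x|^{-2\gamma}$. By \eqref{kelvin} and Lemma~\ref{good}, either $\U^B\equiv\U$ for some ball, or all balls with closure in $D$ are good.

In (i), the first alternative gives the decay. The second makes $\U$ constant by Lemma~\ref{good}(a), which is impossible since $I1=\infty$.

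In (ii), the first alternative is impossible because $\U^B$ is bounded near $0$. Apply Lemma~\ref{good}(a) to $B_\mu(y-\mu\nu)$. If $\nu\cdot y\le0$, letting $\mu\to\infty$ gives $\partial_\nu u_i(y)\ge0$. If $\nu=y/|y|$, letting $\mu\uparrow|y|/2$ gives $\partial_r\ln u_i\ge-2\gamma/r$. These inequalities prove (ii).
\end{proof}

\begin{lemma}\label{rough}
Under \eqref{norm}, $|\U(x)|\le C|x|^{-2\gamma}$ near the origin.
\end{lemma}

\begin{proof}
Suppose that $|y_k|^{2\gamma}|\U(y_k)|\to\infty$ with $y_k\to0$. Let $x_k$ maximize $d^{2\gamma}|\U|$ on $B_{|y_k|/2}(y_k)$, where $d$ is the distance to the boundary of this ball. Put
\[
M=|\U(x_k)|\to\infty,\qquad\mu=M^{-1/\gamma},\qquad R=M^{-1/(2\gamma)}.
\]
Then $R=o(d(x_k))$. So for large $k$ we have $8R<|x_k|$ and $|\U|\le4^\gamma M$ in $B_{8R}(x_k)$. Define
\[
\varphi(\rho)=M\rho^{2\gamma}e_{x_k}(\rho),\qquad\Psi(\rho)=M\rho^{2\gamma}N_{x_k}(\rho)=Mm_{x_k}(\rho)+\varphi(\rho).
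\]
Note that $\varphi(R)\ge\kappa$, and $\rho\Psi'=2\gamma\varphi$ by \eqref{N}.

\noindent{\bf Step 1:} For each $L\ge1$ and all large $k$, we have $c\le Mm_{x_k}(L\mu)\le C$ and $\varphi(L\mu)\le CL^{-2\sigma}$, with constants independent of $L$.

The maps $\U_k(y)=M^{-1}\U(x_k+\mu y)$ are locally uniformly bounded, and $|\U_k(0)|=1$. Up to a term tending to $0$ in $C^1_{\rm loc}$, the difference $\U_k-I(f(\U_k)1_{B_L})$ is the potential of a nonnegative density supported outside $B_L$. It is bounded at $0$, so its gradient is at most $C/L$ in $B_{L/2}$.

Hence a subsequence converges locally uniformly, to $\U_\infty$ say. Letting $L\to\infty$ gives $\U_\infty=If(\U_\infty)+h_\infty$ with a constant vector $h_\infty\ge0$. Since the integral converges, $h_\infty=0$. By Lemma~\ref{entire}(i), $g_\infty=\one\cdot f(\U_\infty)$ is $\mathcal O(|y|^{-n-2\sigma})$. The two quantities in Step~1 converge to $\int_{B_L}g_\infty$ and $L^{2\gamma}\int_{|y|>L}|y|^{-2\gamma}g_\infty$, which proves the step.

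\noindent{\bf Step 2:} There is $\eps_1>0$ such that, if $\mu\le\rho\le R$ and $\varphi(\eta\rho/4)\le\eps_1$, then
\[
\varphi(\rho)\le C\,\Psi(\rho)^{q+1}(\mu/\rho)^{2\sigma}.
\]
The integral of $|\U|^{q+1}$ over $\eta\rho/4<|x-x_k|<8\rho$ is at most $4^\gamma M(8\rho)^{2\gamma}e_{x_k}(\eta\rho/4)\le C\eps_1$. For small $\eps_1$, Lemma~\ref{harnack}(ii) gives the hypothesis of Lemma~\ref{balance} with $C_0=(8/\eta)^\gamma$. Multiply the conclusion of that lemma by $M^2\rho^{2\gamma}$ and use $Mm_{x_k}(\rho)\ge c$. This proves the step.

By Step~1 and the monotonicity of $e_{x_k}$, for large $L$ and then large $k$ we have $\varphi<\eps_1$ and $\Psi\le C_*$ on $[\eta L\mu/4,L\mu]$, with $C_*$ independent of $L$. As long as $\varphi\le\eps_1$ and $\Psi\le2C_*$ beyond this interval, Step~2 gives
\[
\varphi(\rho)\le C(\mu/\rho)^{2\sigma}\le CL^{-2\sigma},\qquad\Psi(\rho)\le C_*+CL^{-2\sigma}.
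\]
For large $L$, both conditions therefore persist up to $\rho=R$. Then $\kappa\le\varphi(R)\le C(\mu/R)^{2\sigma}\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{compare}
If $\ell_j>0$ and $\int_{B_2}|\U|^{q-1}u_iu_j<\infty$, then $u_i\le Cu_j$ in $B_2^*$.
\end{lemma}

\begin{proof}
Choose $C$ with $h_i\le Ch_j$. Put $W=|\U|^{q-1}1_{B_2}$ and $z=(u_i-Cu_j)_+$. By \eqref{norm}, $z\le I(Wz)$. Hence
\[
\int Wzu_j\le\int Wz\,I(Wu_j)=\int Wz\,(u_j-h_j).
\]
The left side is finite and $h_j>0$, so $z=0$.
\end{proof}

Fix $j$ with $\ell_j>0$. If $\ell_i=0$, then $\int|y|^{-2\gamma}F_i<\infty$ by the proof of Lemma~\ref{rep}. Lemmas~\ref{rough} and~\ref{compare} then give $u_i\le Cu_j$. A small rotation of the $(u_j,u_i)$-plane produces two components that are both at least $cu_j$. The integral equation is invariant under rotations of $\R^p$. After finitely many such rotations and a further dilation, we may assume that
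\begin{equation}\label{allpos}
\text{\eqref{norm} holds with $h_i\ge\kappa$ for every $i$.}
\end{equation}

\subsection{Moving spheres, the upper bound and asymptotic symmetry}

\begin{lemma}\label{upper}
Under \eqref{allpos}, $|\U|\le C|x|^{-\gamma}$ near the origin, and \eqref{grad} holds.
\end{lemma}

\begin{proof}
We use Lemma~\ref{good} with $D=B_1^*$. Consider balls $B=B_\mu(x)$ with $\bar B\subset B_{2\eps}^*$, where $\eps$ is small.

\noindent{\bf Claim 1:} There is $\eps_0>0$, independent of $\eps$, such that if $B$ is good and
\begin{equation}\label{small}
\mu^{2\gamma}\sup_{B_{\mu/2}(x)}|\U|\le\eps_0,
\end{equation}
then $u_i-u_i^B\ge\frac\kappa4\omega_B$ in $B_1^*\setminus B$.

Let $y\in B_1^*\setminus B$. Since $|y-y^B|\le C|y-x|\,\omega_B(y)$,
\[
h_i(y)-h_i^B(y)=\omega_Bh_i(y)+(1-\omega_B)\big(h_i(y)-h_i(y^B)\big)\ge\big(\kappa-C\mu^{\min\{1,2\gamma\}}\big)\omega_B\ge\tfrac\kappa2\omega_B .
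\]
For $|z|\ge1$, we have $z^B\in B_{\mu/2}(x)$, so $|\U^B(z)|\le C\eps_0|z|^{-2\gamma}$. As $u_i\ge\kappa$, the integrand in \eqref{kelvin} is nonnegative on all of $B_2\setminus B$. For $|z|\ge2$, the formula for $E_B$ gives
\[
E_B(y,z)\le C\min\{1,\mu^{-2}|y-x|^2-1\}\le C\omega_B(y).
\]
This region therefore contributes at least $-C\eps_0^q\omega_B$, and the claim follows.

\noindent{\bf Claim 2:} Let $A=\{\delta<|x|<\eps\}$ and $d=\operatorname{dist}(\cdot,\partial A)$. All balls $B_\mu(x)$ with $x\in A$ and $\mu\le d(x)$ are good.

Suppose that those with $\mu\le s\,d(x)$ are good, for some $s\in(0,1]$. This holds for small $s$ by Lemma~\ref{good}(b). Apply Lemma~\ref{good}(a) to the balls of radius $s\,d(y)/2$ whose boundary contains $y$. This gives $|\nabla\ln u(y)|\le2\gamma/(s\,d(y))$ in $A$. So $u$ is comparable to $u(y)$ on $B_{sd(y)/2}(y)$, and \eqref{norm} yields $u(y)\ge c\,(s\,d(y))^{2\sigma}u(y)^q$. That is,
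\begin{equation}\label{boot}
u\le C(s\,d)^{-\gamma}\ \text{ in }A,\qquad C=C(n,\sigma,p).
\end{equation}
For $\mu\le\min\{2s,1\}d(x)$, the left side of \eqref{small} is then at most $C\mu^\gamma\le C\eps^\gamma$. Fix $\eps$ so that this is at most $\eps_0$. By Claim~1 and Lemma~\ref{good}(c), all these balls are good. Doubling $s$ repeatedly proves the claim.

Take $s=1$ and let $\delta\to0$. Then \eqref{boot} gives the upper bound, and every ball with closure in $B_\eps^*$ is good. For $|y|<\eps/4$, apply Lemma~\ref{good}(a) to $B_\mu(y-\mu\nu)$. If $\nu\cdot y\le0$, the choice $\mu=\eps/4$ gives $\partial_\nu\ln u_i(y)\ge-4\gamma/\eps$. If $\nu=y/|y|$, letting $\mu\uparrow|y|/2$ gives $\partial_r\ln u_i\ge-2\gamma/r$. In cylindrical variables these inequalities imply \eqref{grad}.
\end{proof}

\subsection{Removable singularities and the lower bound}

\begin{proof}[Proof of Proposition~\ref{estimates}]
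Only the lower bound remains. Put $\psi(\rho)=\rho^\gamma N_0(\rho)$. By Lemmas~\ref{upper} and~\ref{harnack}(i) and by \eqref{N}, $\psi(|x|)$ is comparable to $|x|^\gamma|\U(x)|$. Suppose that $\liminf_{\rho\to0}\psi=0$. We have $\rho\psi'=\gamma(\rho^\gamma e_0-\rho^{-\gamma}m_0)$, so Lemma~\ref{balance}(b) gives, for small $\rho$,
\[
\psi^2\ge(\rho\psi'/\gamma)^2=\psi^2-4m_0e_0\ge\psi^2\big(1-C\psi^{q-1}\big).
\]
Thus $\psi$ has no critical point below a certain positive level. It must then tend to zero monotonically as $\rho\downarrow0$, and $\rho\psi'/\psi\to\gamma$. Hence $|\U|\le C_\delta|x|^{-\delta}$ for every $\delta>0$, and $F$ lies in every $L^s$ with $s<\infty$. By \eqref{norm}, $\U$ is continuous and nonzero at the origin. It is therefore smooth there, contrary to the hypothesis.
\end{proof}

\section{Local asymptotic behavior}

\subsection{Convergence by reflection}

\begin{proof}[Proof of Proposition~\ref{convergence}]
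If $v_0,v_1>0$ and $|v_j'|\le\gamma v_j$, then
\[
Q[v_0,v_1]=q\int_0^1\big((1-s)v_0+sv_1\big)^{q-1}ds
\]
satisfies $|Q'|\le(q-1)\gamma Q=2\sigma Q$ and $v_0^q-v_1^q=Q\,(v_0-v_1)$. Put $Q_c=q\Theta(0)$. Define
\[
d_\phi(\tau)=\Pi\big(\phi(\tau+\cdot)-\phi(\tau-\cdot)\big),\qquad d=d_v .
\]
We have $d_\phi'=d_{\phi'}$, so $d\in C_b^\infty$. Also, $d$ has the bounded primitive $\tau\mapsto\Pi\big(t\mapsto\int_{\tau-t}^{\tau+t}v\big)$. We assume throughout that $Pv-v^q$ is negligible.

\noindent{\bf Step 1:} There is $\delta>0$ such that, at every zero $\tau\ge0$ of $d$ and for $s$ in any fixed bounded interval,
\begin{equation}\label{reflect}
|v(\tau+s)-v(\tau-s)|+|d(\tau+s)+d(\tau-s)|+|d'(\tau+s)-d'(\tau-s)|\le Ce^{-4\delta\tau}.
\end{equation}
If $Pv=v^q$, then $v$ is symmetric about every zero of $d$.

Let $w(t)=v(\tau+t)-v(\tau-t)$ and $Q=Q[v(\tau+\cdot),v(\tau-\cdot)]$, which is even. Then $\Pi(w)=0$, and $|Pw-Qw|\le Ce^{-\delta_0\tau}e^{|t|}$ for some $\delta_0\in(0,1]$. The error vanishes if $Pv=v^q$. Since $d_w(s)=d(\tau+s)+d(\tau-s)$, both assertions follow from Proposition~\ref{linear}.

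\noindent{\bf Step 2:} If $v\to v_c$ as $t\to\infty$ and $v-v_c$ is not negligible, then:
\begin{itemize}
\item[(Z)] There is $l>0$ such that $d$ has arbitrarily large zeros $\tau_0<\tau_1$ with $|\tau_1-\tau_0-l|\le l/4$ and $|d'(\tau_0)|,|d'(\tau_1)|\ge2e^{-\delta\tau_0}$.
\end{itemize}

The function $\phi=v-v_c$ satisfies $\phi=K*(Q[v,v_c]\phi)+r$, with $r$ negligible. Put $\Xi=\sum_{j\le J+1}|\phi^{(j)}|$. Given $\mu_k\downarrow0$, choose $T_k\ge k$ with $\Xi(T_k)\ge\|\Xi\|_\infty e^{-\mu_kT_k/2}$. Let $t_k$ maximize $e^{-\mu_k|t-T_k|}\Xi(t)$. Then
\[
t_k\ge T_k/2,\qquad\Xi(t_k)\ge\|\Xi\|_\infty e^{-\mu_kt_k},\qquad\Xi(t_k+s)\le e^{\mu_k|s|}\Xi(t_k).
\]
Let $\psi_k=\phi(t_k+\cdot)/\Xi(t_k)$. The rescaled errors $r(t_k+\cdot)/\Xi(t_k)$ tend to zero in $C^\infty_{\rm loc}$. Since $e^{\gamma|t|/2}K\in L^1$, the equation shows that the derivatives of $\psi_k$ up to order $J+1$ are locally equicontinuous. A subsequence therefore converges in $C^{J+1}_{\rm loc}$ to a bounded solution $\psi\not\equiv0$ of $\psi=Q_cK*\psi$.

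The Fourier transform of $\psi$ is supported in $\{\pm\xi_0\}$, where $\xi_0>0$ solves $\Theta(i\xi_0)=Q_c$. Thus $\psi=A\cos\xi_0(t-s_0)$ with $A\ne0$, and
\[
d_\psi(\tau)=-2A\,\Pi(\sin\xi_0t)\,\sin\xi_0(\tau-s_0).
\]
Proposition~\ref{linear} with $Q=Q_c$ shows that $\Pi(\sin\xi_0t)\ne0$. Since $d(t_k+\cdot)/\Xi(t_k)\to d_\psi$ in $C^1_{\rm loc}$, property (Z) holds with $l=\pi/\xi_0$.

\noindent{\bf Step 3:} If $Pv=v^q$ and $v\not\equiv v_c$, then $d$ has at least two zeros, and all its zeros are simple.

If $d(\tau)=d'(\tau)=0$, then $w=v'(\tau+\cdot)$ is odd by Step~1. It satisfies $\Pi(w)=0$ and $Pw=qv(\tau+\cdot)^{q-1}w$. Proposition~\ref{linear} gives $w=0$, a contradiction. So the zeros are simple.

Suppose that $d$ has at most one zero. Since its primitive is bounded, $d$ is integrable, and so it tends to $0$ at $\pm\infty$. By Step~1, any limit of translates of $v$ at $\pm\infty$ is symmetric about every point, and hence equals $v_c$. Step~2, applied to $v(t)$ and $v(-t)$, shows that $\phi=v-v_c$ decays exponentially at both ends. It solves $P\phi=Q\phi$ with $Q=Q[v,v_c]$. We show that $\phi=0$, which is a contradiction.

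In Case II, $d=2v'$ has at most one zero, so $\phi$ does not change sign. Integration gives $\int(Q-\Theta(0))\phi=0$. As $Q>v_c^{q-1}=\Theta(0)$, we get $\phi=0$.

In Case I, \eqref{freq} shows that $\Theta$ takes no nonnegative real value on the lines $\Re z=\pm\lambda$. By the argument principle, the number of zeros of $\Theta-s$ between these lines is independent of $s\ge0$. For $s=0$ there are exactly two, namely $\pm\gamma$. So the only zeros of $\Theta-Q_c$ in the closed strip are $\pm i\xi_0$, and $\Theta-Q_c$ has no zero in $0<\Re z<\lambda'$ for some $\lambda'\in(\lambda,b)$.

If $\phi=\mathcal O(e^{-\mu t})$ with $0<\mu<\lambda'$, then $(P-Q_c)\phi=\mathcal O(\phi^2)=\mathcal O(e^{-2\mu t})$. Divide its Laplace transform by $\Theta-Q_c$. This extends $\int\phi e^{zt}dt$ holomorphically to $0<\Re z<\min\{2\mu,\lambda'\}$, with rapid decay on vertical lines. Shifting the inversion contour gives $\phi=\mathcal O(e^{-\mu't})$ for every $\mu'<\min\{2\mu,\lambda'\}$. After finitely many iterations, $e^{\lambda t}\phi$ is a Schwartz function, and Lemma~\ref{coercive} gives $\phi=0$.

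Symmetry about two points implies periodicity, so Steps~1 and~3 prove (i).

\noindent{\bf Step 4:} Property (Z) implies the conclusion of (ii).

Take $\tau_0$ large and put $\eta=e^{-\delta\tau_0}$. Suppose that we have zeros $\tau_0<\dots<\tau_j$ of $d$, with gaps in $[l/2,2l]$ and $|d'|\ge\eta$ at each of them. Let $\tau^*=2\tau_j-\tau_{j-1}$. By \eqref{reflect},
\[
|d(\tau^*)|+|d'(\tau^*)-d'(\tau_{j-1})|\le Ce^{-4\delta\tau_j}.
\]
Since $d''$ is bounded, $|d'|\ge\eta/2$ within distance $c\eta$ of $\tau^*$. So $d$ has a zero $\tau_{j+1}$ within distance $Ce^{-3\delta\tau_j}$ of $\tau^*$, and
\[
|(\tau_{j+1}-\tau_j)-(\tau_j-\tau_{j-1})|+|d'(\tau_{j+1})-d'(\tau_{j-1})|\le Ce^{-3\delta\tau_j}.
\]
The sum of these errors is at most $C\eta^3$. The conditions on the gaps and slopes therefore persist, and the induction continues for all $j$.

It follows that $2(\tau_{j+1}-\tau_j)=T+\mathcal O(e^{-3\delta\tau_j})$ for some $T>0$. For $t\in[\tau_{j-1},\tau_j]$, apply \eqref{reflect} at $\tau_j$ and then at $\tau_{j+1}$. This gives
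\[
|v(t+T)-v(t)|\le Ce^{-3\delta t}.
\]
Hence $v_*=\lim_{k\to\infty}v(\cdot+kT)$ exists. It is positive and $T$-periodic, it solves $Pv_*=v_*^q$, and $v-v_*=\mathcal O(e^{-3\delta t})$.

To finish (ii), we may assume that $v-v_c$ is not negligible. If $v\to v_c$, then (Z) holds by Step~2. Otherwise some limit of translates of $v$ at $+\infty$ is a nonconstant exact solution. Two of the simple zeros provided by Step~3 then yield (Z) for $v$. In both cases Step~4 applies.
\end{proof}

\subsection{Synchronization of the components}

\begin{lemma}\label{sync}
Let $\W\in(C_b^\infty)^p$ be nonnegative, with $\inf|\W|>0$. If $\W-K*f(\W)$ is negligible, there is a unit vector $\Lambda\ge0$ such that $\W-\Lambda v$ is negligible, where $v=\one\cdot\W/(\one\cdot\Lambda)$. If $\W=K*f(\W)$, then $\W=\Lambda v$.
\end{lemma}

\begin{proof}
Fix $i$, and put $\varphi=w_i/(\one\cdot\W)\in[0,1]$. The function $g=\one\cdot f(\W)$ lies between two positive constants. With $\mathcal K(t,s)=K(t-s)g(t)g(s)$, define
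\[
r(t)=\int\mathcal K(t,s)\big(\varphi(t)-\varphi(s)\big)\,ds,\qquad D(t)=\int\mathcal K(t,s)\big(\varphi(t)-\varphi(s)\big)^2ds .
\]
Since $r=g\,[\varphi\,K*g-K*f_i(\W)]$, we have $|r|\le Ce^{-\delta t}$ for some $\delta\in(0,\gamma/2)$. Multiply $r$ by $\chi^2(\varphi-a)$, where $a\in[0,1]$, and integrate. Symmetrization and Young's inequality give
\begin{equation}\label{cacc}
\int\chi^2D\le C\iint K(t-s)\big(\chi(t)-\chi(s)\big)^2\big(\varphi(t)-a\big)^2\,ds\,dt+C\int\chi^2|r| .
\end{equation}
This holds first for compactly supported $\chi$. It extends to bounded Lipschitz $\chi$, because a cutoff at scale $R$ costs $\mathcal O(1/R)$. If $r=0$, the choice $\chi=1$ shows that $\varphi$ is constant.

In general, take $\chi^2=(1+e^{-\gamma(t-\tau)/2})^{-1}$, and put $\mathcal D(\tau)=\int\chi^2D$ and $\varpi=e^{-\gamma|t-\tau|/2}$. The right side of \eqref{cacc} is at most $C\int\varpi(\varphi-a)^2+Ce^{-\delta\tau}$. Let $a_j$ be the mean of $\varphi$ on $I_j=[\tau+j,\tau+j+1]$. Since $K\ge K(2)$ on $[-2,2]$,
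\begin{equation}\label{poinc}
\int_{I_j}(\varphi-a_j)^2+(a_{j+1}-a_j)^2\le C\int_{I_j}D .
\end{equation}
Young's convolution inequality gives
\[
\sum_je^{-\gamma|j|/2}(a_j-a_0)^2\le C\sum_je^{-\gamma|j|/2}(a_{j+1}-a_j)^2 .
\]
With $a=a_0$, we conclude that $\int\varpi(\varphi-a)^2\le C\int\varpi D\le-C\mathcal D'(\tau)$. Thus $\mathcal D\le-C\mathcal D'+Ce^{-\delta\tau}$, and $\mathcal D$ decays exponentially. By \eqref{poinc} and the boundedness of $\varphi'$, the function $\varphi$ converges exponentially to a constant. Normalizing the vector of these constants gives $\Lambda$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\U$ does not extend smoothly, and rotate it as in Proposition~\ref{estimates}. By \eqref{norm}, the two-sided bound and the rescaled Schauder estimates, all derivatives of $\V$ are bounded for large $t$. Let $\overline\V$ be its spherical mean. Choose a smooth $\chi$ with $0\le\chi'\le1$ that equals a large constant near $-\infty$ and equals $t$ near $+\infty$. Set
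\[
\W(t)=\overline\V\big(\chi(t)+\gamma^{-1}C_1e^{-\chi(t)}\big).
\]
By \eqref{grad}, $\V(t,\theta)=\W(t)+\mathcal O(e^{-t})$, and
\[
|w_i'|\le\big(1-\gamma^{-1}C_1e^{-\chi}\big)\big(\gamma+C_1e^{-\chi}\big)w_i\le\gamma w_i .
\]
Write \eqref{norm} in cylindrical variables. The term $h$ and the part of the integral away from the origin contribute $\mathcal O(e^{-\gamma t})$. So $\W-K*f(\W)$ is negligible.

Lemma~\ref{sync} now provides $\Lambda$ and $v$ such that $\W-\Lambda v$ and $v-K*v^q$ are negligible, with $\inf v>0$ and $|v'|\le\gamma v$. Then $Pv-v^q$ is negligible as well, and Proposition~\ref{convergence}(ii) gives \eqref{asym}. After undoing the rotation, $\Lambda\ge0$ because $\U\ge0$.

Finally, suppose that $\liminf_{x\to0}u_j>0$ and $\Lambda_j=0$. Then $\ell_j>0$, and $|\U|^{q-1}u_iu_j=\mathcal O(|x|^{\beta-n})$ is integrable for every $i$. Lemma~\ref{compare} gives $|\U|\le Cu_j$, which contradicts $\Lambda_j=0$.
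\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By Lemma~\ref{entire}(ii), $\V$ depends only on $t$, and $|v_i'|\le\gamma v_i$. Both $\U$ and its Kelvin transform $\U^{B_1}$ solve the integral equation. Hence they solve \eqref{S}, and their norms have a positive lower limit at $0$.

If $\U^{B_1}$ extended smoothly, Lemma~\ref{entire}(i) would make $\U$ bounded near $0$. So Proposition~\ref{estimates} applies to both maps. This gives $C^{-1}\le|\V|\le C$ on $\R$, and hence $\V\in(C_b^\infty)^p$. By Lemma~\ref{sync}, $\V=\Lambda v$ with $Pv=v^q$. By Proposition~\ref{convergence}(i), $v$ is periodic.
\end{proof}

\section{Final considerations}

\noindent{\bf The remaining orders.} We do not prove the theorems when $n\ge21$ and $\sigma$ is a noninteger in $(2,(n-4)/2]$. Section~4 and Lemma~\ref{sync} hold for all orders. Both theorems are therefore valid for any further pair $(n,\sigma)$ for which the conclusion of Lemma~\ref{symbol}, an explicit inequality for Gamma functions, can be checked.

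\noindent{\bf Finer information.} We have not determined the best exponent $\beta$, nor the next term of the expansion, which is studied for $\sigma=1,2$ in \cite{KMPS,AD,R}. For noninteger $\sigma>1$, we also leave open whether the Emden--Fowler solutions are parametrized by their necksize.

\end{document}
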